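\documentclass{article}
\usepackage[a4paper,top=3cm,bottom=3cm,left=3cm,right=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\df}{\operatorname{def}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}

\title{Planar graphs without cycles of length 4, 5 or 6\\ have independence ratio at least $1/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two weaker or related forms of Steinberg's conjecture have survived its disproof. Erd\H{o}s' problem asks whether planar graphs without cycles of length 4, 5 or 6 are 3-colorable, and the Bordeaux conjecture asserts that planar graphs with neither 5-cycles nor intersecting triangles are 3-colorable. We prove the independent set version of both statements: every $n$-vertex graph in either family has an independent set of size at least $n/3$. This bound is best possible. For planar graphs without cycles of length 4 or 5, the $(7,2)$-colorability theorems of Wang and of Xu and Zhu give an independent set of size $2n/7$, and we improve this to $4n/13$. The proofs use no discharging. They combine a lower bound on the number of edges of an $\alpha$-critical graph, which grows with the number of edge-disjoint triangles, with a bound on odd cycle transversals of planar graphs with few triangles.
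\end{abstract}

\section{Introduction}

Much of the work on 3-coloring planar graphs is concerned with the effect of forbidding short cycles. Let $\cP_{k_1,\ldots,k_q}$ be the family of planar graphs in which no cycle has length in $\{k_1,\ldots,k_q\}$. Steinberg conjectured in 1976 that every graph in $\cP_{4,5}$ is 3-colorable, and Erd\H{o}s later asked for the least $k$ for which this holds in $\cP_{4,5,\ldots,k}$ (see the survey \cite{Borodin}). After the work of Abbott and Zhou \cite{AZ} and of Sanders and Zhao \cite{SZ}, Borodin, Glebov, Raspaud and Salavatipour \cite{BGRS} showed that $k\le 7$. Cohen-Addad, Hebdige, Kr\'al', Li and Salgado \cite{CHKLS} constructed a counterexample to Steinberg's conjecture, so $k\ge 6$. What is left of Erd\H{o}s' problem is the family $\cP_{4,5,6}$.

A second surviving problem is the \textit{Bordeaux conjecture} of Borodin and Raspaud \cite{BR}. It states that a planar graph is 3-colorable if it has no 5-cycle and no two of its triangles share a vertex. Borodin and Glebov \cite{BG} confirmed it for graphs whose triangles are at distance at least two from each other, and Liu, Li and Yu \cite{LLY} proved a relaxation for improper colorings.

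A 3-colorable graph has an independent set containing a third of its vertices. So the first test for either problem is whether such a set always exists.

\begin{definition}
The \textit{independence number} $\alpha(G)$ of a graph $G$ is the largest size of a set of pairwise non-adjacent vertices. The \textit{independence ratio} of a family $\cG$ of graphs is
$$i(\cG)=\inf\Big\{\frac{\alpha(G)}{|V(G)|}: G\in\cG\Big\}.$$
\end{definition}

Lower bounds for $i(\cP_{4,5})$ have so far come from multiple coloring. A graph is \textit{$(a,b)$-colorable} if its vertices can be given $b$-subsets of an $a$-set so that adjacent vertices get disjoint subsets. If every graph in $\cG$ is $(a,b)$-colorable, then $i(\cG)\ge b/a$. Dvo\v{r}\'ak and Hu \cite{DH} showed that graphs in $\cP_{4,5}$ are $(11,3)$-colorable, and pointed out that it is unknown whether $i(\cP_{4,5})=1/3$. Wang \cite{Wang} showed that these graphs are $(7,2)$-colorable, and Xu and Zhu \cite{XZ} strengthened this to $(7m,2m)$-DP-colorability for all $m$. Hence $i(\cP_{4,5})\ge 2/7$, and we are not aware of a better bound even for $\cP_{4,5,6}$. A fractional coloring result for graphs in $\cP_{4,5}$ with vertex-disjoint triangles was announced in \cite{RS}. For the larger family $\cP_4$, Kelly, Kolichala, McFarland and Su \cite{KKMS} proved that $i(\cP_4)\ge 30/119$, and Zhou \cite{Zhou} showed that its claw-free members have independence ratio exactly $10/31$.

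Our main result determines the independence ratio in the open case of Erd\H{o}s' problem.

\begin{theorem}\label{th:erdos}
If $G\in\cP_{4,5,6}$ has $n$ vertices, then $\alpha(G)\ge n/3$, with equality if and only if $V(G)$ can be partitioned into triangles. Consequently,
$$i(\cP_{4,5,6})=\frac13.$$
\end{theorem}

The second result does the same for the Bordeaux conjecture, with a weaker hypothesis and a stronger conclusion.

\begin{theorem}\label{th:bordeaux}
Let $G$ be an $n$-vertex planar graph with no 5-cycle and at most $n/3$ triangles. Then $G$ has an induced bipartite subgraph with at least $2n/3$ vertices, and hence $\alpha(G)\ge n/3$. In particular, this holds for every planar graph with neither 5-cycles nor intersecting triangles.
\end{theorem}

For Steinberg's family itself, we replace the constant $7/2$ by $13/4$.

\begin{theorem}\label{th:steinberg}
If $G\in\cP_{4,5}$ has $n$ vertices, then $\alpha(G)\ge 4n/13$.
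\end{theorem}

These are theorems about independent sets. They do not settle the two coloring problems, and they give no new upper bound on the fractional chromatic number. We also do not decide whether $i(\cP_{4,5})=1/3$.

The proofs play two estimates against each other. One gets stronger as the number of triangles grows, and holds without planarity. The other gets stronger as the number of triangles drops. Combining an edge bound for critical graphs with Euler's formula is in the spirit of the proof of Gr\"otzsch's theorem by Kostochka and Yancey \cite{KY}.

We now fix some notation. Graphs are finite and simple. We write $|G|$, $e(G)$ and $t(G)$ for the numbers of vertices, edges and triangles of $G$. Edges and triangles are identified with their vertex sets, and the empty set counts as a clique. For $X\subseteq V(G)$, we abbreviate $\alpha(G[X])$ to $\alpha(X)$, and likewise for other parameters.

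In a plane graph every edge has two sides, and the \textit{degree} $d(f)$ of a face $f$ is the number of edge sides lying on $f$. This definition applies to disconnected graphs as well. A face is \textit{odd} if its degree is odd, and $\odd(G)$ is the number of odd faces of $G$. Since the degrees sum to $2e(G)$, this number is even. For a connected plane graph $G$, Euler's formula can be written as
\begin{equation}\label{eq:euler}
\sum_{f}\big(d(f)-2\big)=2|G|-4.
\end{equation}

\section{Two bounds on the defect}\label{sec:two}

It is convenient to measure how far the independence number falls below half the number of vertices, and to split a graph into pieces that can be treated separately.

\begin{definition}
The \textit{defect} of a graph $G$ is $\df(G)=|G|-2\alpha(G)$.
\end{definition}

\begin{definition}
A partition $\{X_1,\ldots,X_s\}$ of $V(G)$ into non-empty sets is \textit{additive} if $\alpha(G)=\sum_{j=1}^s\alpha(X_j)$. A non-empty graph is \textit{indecomposable} if it has no additive partition with at least two parts.
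\end{definition}

The inequality $\alpha(G)\le\sum_j\alpha(X_j)$ holds for every partition, so only the reverse inequality ever needs to be checked. In an additive partition with as many parts as possible, each part induces an indecomposable graph.

A graph is \textit{$\alpha$-critical} if deleting any edge increases its independence number. The defect is a classical parameter in the study of these graphs (see \cite[Chapter 12]{LP}). Every connected $\alpha$-critical graph is indecomposable, because deleting an edge between two parts of an additive partition does not change $\alpha$.

Theorems \ref{th:erdos}--\ref{th:steinberg} will be deduced from the following two statements.

\begin{theorem}\label{th:edges}
Let $G$ be an indecomposable graph, and let $\cT$ be a set of pairwise edge-disjoint triangles of $G$ with $V(G)\notin\cT$. Then
$$\df(G)\le e(G)-|G|+1-|\cT|.$$
\end{theorem}

\begin{theorem}\label{th:oct}
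Every planar graph $G$ without 5-cycles has a set $R$ of vertices such that $G-R$ is bipartite and
$$5|R|\le |G|+2t(G).$$
\end{theorem}

Theorem \ref{th:edges} is tight for odd cycles (with $\cT=\emptyset$), for $K_4$ and for the Moser spindle. Theorem \ref{th:oct} is tight for disjoint unions of triangles.

Theorem \ref{th:bordeaux} is immediate from Theorem \ref{th:oct}, since $t(G)\le n/3$ gives $|R|\le n/3$. The other two theorems need both bounds.

\begin{proof}[Proof of Theorems \ref{th:erdos} and \ref{th:steinberg}]
Assume first that $G\in\cP_{4,5}$ is indecomposable and has $n\ge4$ vertices. Let $k=7$ if $G\in\cP_{4,5,6}$, and let $k=6$ otherwise. Write $t=t(G)$ and $\delta=\df(G)$. Embed $G$ in the plane, and let $\varphi=e(G)-n+2$ be the number of faces.

As $G$ has no 4-cycle, its triangles are pairwise edge-disjoint. Theorem \ref{th:edges}, applied to the set of all triangles, gives $\delta+1\le\varphi-t$.

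By Lemma \ref{lem:2conn} below, $G$ is 2-connected, so each face is bounded by a cycle. Since $n\ge4$, no triangle bounds two faces. Thus at most $t$ faces have degree 3, and all other faces have degree at least $k$. By \eqref{eq:euler},
\begin{equation}\label{eq:many}
2n-4\ \ge\ (k-2)\varphi-(k-3)t\ =\ (k-2)(\varphi-t)+t\ \ge\ (k-2)(\delta+1)+t.
\end{equation}
Next let $R$ be given by Theorem \ref{th:oct}. The larger color class of $G-R$ shows that $2\alpha(G)\ge n-|R|$. So $\delta\le|R|$, and
\begin{equation}\label{eq:few}
5\delta\le n+2t.
\end{equation}
Eliminating $t$ from \eqref{eq:many} and \eqref{eq:few}, we obtain
$$(2k+1)\delta\le 5n-2k-4.$$
If $k=7$, then $\delta<n/3$, that is, $\alpha(G)>n/3$. If $k=6$, then $\delta<5n/13$, that is, $\alpha(G)>4n/13$.

By Lemma \ref{lem:2conn}, an indecomposable graph with at most three vertices is $K_1$, $K_2$ or $K_3$. Hence every indecomposable $H\in\cP_{4,5}$ satisfies $\alpha(H)\ge4|H|/13$. Likewise, every indecomposable $H\in\cP_{4,5,6}$ satisfies $\alpha(H)\ge|H|/3$, with equality only if $H=K_3$.

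For a general graph $G$ in one of the two families, sum these inequalities over an additive partition into indecomposable parts. This proves both lower bounds. It also shows that equality in Theorem \ref{th:erdos} forces every part to be a triangle. Conversely, if $V(G)$ is partitioned into triangles, then $\alpha(G)\le n/3$.
\end{proof}

A smallest graph $G\in\cP_{4,5}$ with $\alpha(G)<|G|/3$, if there is one, is indecomposable. So \eqref{eq:many} and \eqref{eq:few} show that it would satisfy $|G|/3<t(G)<2|G|/3$.

It remains to prove Theorems \ref{th:edges} and \ref{th:oct}. Section \ref{sec:small} contains three elementary lemmas. In Section \ref{sec:prep}, we take a minimal counterexample to Theorem \ref{th:edges} and show that it splits into parts with few connections between them. In Section \ref{sec:red}, we find a reducible configuration among these parts, which completes the proof of Theorem \ref{th:edges}. In Section \ref{sec:odd}, we prove Theorem \ref{th:oct} by counting odd faces.

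\section{Some elementary lemmas}\label{sec:small}

The first two lemmas record the properties of indecomposable graphs that we need.

\begin{lemma}\label{lem:avoid}
Assume $G$ is indecomposable and $Q\ne V(G)$ is a clique of $G$. Then some maximum independent set of $G$ is disjoint from $Q$.
\end{lemma}
\begin{proof}
Otherwise $Q\neq\emptyset$ and $\alpha(G)\ge\alpha(G-Q)+1=\alpha(G-Q)+\alpha(Q)$. So the partition $\{Q,V(G)-Q\}$ is additive, a contradiction.
\end{proof}

\begin{lemma}\label{lem:2conn}
An indecomposable graph $G$ is connected and has no cut vertex.
\end{lemma}
\begin{proof}
The partition into components is additive, so $G$ is connected. Suppose $V(G)-\{v\}$ is the disjoint union of non-empty sets $A$ and $B$ with no edge between them. If $\alpha(A\cup\{v\})=\alpha(A)$, then $\{A\cup\{v\},B\}$ is additive. Hence $A\cup\{v\}$ contains an independent set of size $\alpha(A)+1$, and this set contains $v$. The same holds for $B$. The union of the two sets is independent and has size $\alpha(A)+\alpha(B)+1$. So $\{A,B,\{v\}\}$ is additive, a contradiction.
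\end{proof}

The third lemma is a Hall-type statement. Its use below is modelled on the matching proof of Tarsi's lemma, which says that a minimally unsatisfiable formula has more clauses than variables (see Aharoni and Linial \cite{AL}).

\begin{lemma}\label{lem:hall}
Let $\cX$ and $\cK$ be finite sets, with $\cX\neq\emptyset$. Assume each $X\in\cX$ is given an integer $c(X)\ge0$, and each $K\in\cK$ is given an integer $r(K)\ge0$ and a set $N(K)\subseteq\cX$. If
$$\sum_{K\in\cK}r(K)\le\sum_{X\in\cX}c(X),$$
then there are a non-empty set $\cA\subseteq\cX$ and sets $Y(K)\subseteq N(K)\cap\cA$, for $K\in\cK$, such that
\begin{itemize}
\item[(i)] $|Y(K)|=\min\{|N(K)\cap\cA|,\,r(K)\}$ for each $K\in\cK$;
\item[(ii)] each $X\in\cA$ belongs to $Y(K)$ for at most $c(X)$ members $K$ of $\cK$.
\end{itemize}
\end{lemma}
\begin{proof}
For $\cB\subseteq\cX$, let
$$h_K(\cB)=\min\{|N(K)\cap\cB|,\,r(K)\},\qquad h(\cB)=\sum_{K\in\cK}h_K(\cB),\qquad c(\cB)=\sum_{X\in\cB}c(X).$$
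By assumption, $h(\cX)\le c(\cX)$. Let $\cA$ be a minimal non-empty subset of $\cX$ with $h(\cA)\le c(\cA)$. Then $h(\cB)\ge c(\cB)$ for every proper subset $\cB$ of $\cA$, including the empty set.

Form a network with a source, a sink, a node for each $K\in\cK$ and a node for each $X\in\cA$. There is an arc of capacity $h_K(\cA)$ from the source to $K$, an arc of capacity 1 from $K$ to each $X\in N(K)\cap\cA$, and an arc of capacity $c(X)$ from $X$ to the sink.

Consider a cut, and let $\cB$ be the set of members of $\cA$ on the sink side. The arcs into the sink contribute $c(\cA-\cB)$ to its capacity. The arcs at a node $K$ contribute $h_K(\cA)$ if $K$ is on the sink side, and $|N(K)\cap\cB|$ otherwise. Both numbers are at least $h_K(\cB)$. So the capacity is at least $c(\cA-\cB)+h(\cB)$. This equals $h(\cA)$ if $\cB=\cA$, and is at least $c(\cA)\ge h(\cA)$ if $\cB\ne\cA$.

By the max-flow min-cut theorem, some integral flow saturates all arcs leaving the source. Let $Y(K)$ be the set of nodes that receive flow from $K$.
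\end{proof}

\section{Sketch of the proof of Theorem \ref{th:edges} and some preparations}\label{sec:prep}

Suppose Theorem \ref{th:edges} fails, and choose a counterexample $(G,\cT)$ with $|G|$ minimum. Since $\df(K_1)=-1$, we have $|G|\ge2$. Fix a vertex $v$ of $G$, and an additive partition $\cX$ of $G-v$ in which every member induces an indecomposable graph. From now on, the members of $\cX$ are called the \textit{parts}. By Lemma \ref{lem:avoid}, $\alpha(G)=\alpha(G-v)$, and therefore
\begin{equation}\label{eq:defsum}
\df(G)=1+\sum_{X\in\cX}\df(X).
\end{equation}

The plan is as follows. By Lemma \ref{lem:avoid}, a part can give up any clique other than the whole part without a loss in its independence number. In this way it can resolve a limited number of conflicts with the rest of the graph. The minimality of $G$ will show that there are no more conflicts than the parts can resolve in total. Lemma \ref{lem:hall} then yields a family of parts that resolves its own conflicts, and this family can be split off from $G$.

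\begin{definition}
The \textit{capacity} of a part $X$ is
$$c(X)=\begin{cases}0&\text{if }|X|=1,\\ 2&\text{if }X\in\cT,\\ 1&\text{otherwise.}\end{cases}$$
Let $\cK$ consist of the triangles in $\cT$ and the edges of $G$ that lie in no triangle of $\cT$. For $K\in\cK$, define $r(K)$ by letting $r(K)+1$ be the number of members of $\cX\cup\{\{v\}\}$ that meet $K$.
\end{definition}

Every member of $\cK$ is a clique, and every edge of $G$ is contained in exactly one member of $\cK$.

\begin{lemma}\label{lem:count}
$\sum_{K\in\cK}r(K)\le\sum_{X\in\cX}c(X)$.
\end{lemma}
\begin{proof}
For $X\subseteq V(G)$, let $\cT_X$ be the set of triangles of $\cT$ contained in $X$, and let
$$\mu(X)=e(X)-|\cT_X|-|X|.$$
We first check that every part $X$ satisfies
\begin{equation}\label{eq:part}
\df(X)\le\mu(X)+c(X).
\end{equation}
If $|X|=1$, both sides equal $-1$. If $X\in\cT$, both sides equal $1$. In the remaining case, \eqref{eq:part} is Theorem \ref{th:edges} for $(G[X],\cT_X)$, which holds by the minimality of $G$.

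Next we compare $e(G)-|\cT|$ with $\sum_{X\in\cX}(e(X)-|\cT_X|)$. An edge $K\in\cK$ contributes 1 to the first quantity, and contributes 1 or 0 to the second according as $r(K)$ is 0 or 1. A triangle $K\in\cT$, together with its three edges, contributes 2 to the first quantity, and contributes 2, 1 or 0 to the second according as $r(K)$ is 0, 1 or 2. In every case the difference is $r(K)$. As $v$ is the only vertex that lies in no part,
\begin{equation}\label{eq:mu}
\mu(V(G))=\sum_{X\in\cX}\mu(X)-1+\sum_{K\in\cK}r(K).
\end{equation}
Since $(G,\cT)$ is a counterexample, $\df(G)\ge\mu(V(G))+2$. By \eqref{eq:defsum}, \eqref{eq:part} and \eqref{eq:mu},
$$1+\sum_{X\in\cX}\mu(X)+\sum_{X\in\cX}c(X)\ \ge\ \df(G)\ \ge\ 1+\sum_{X\in\cX}\mu(X)+\sum_{K\in\cK}r(K),$$
and the lemma follows.
\end{proof}

\section{Reducible configurations}\label{sec:red}

One kind of part needs separate treatment. An \textit{ear} is a part $X$ with $|X|=2$ that is contained in a triangle of $\cT$. This triangle is unique, and its third vertex is the \textit{apex} of $X$. Every maximum independent set of an ear contains a neighbor of the apex, so we split off the apex together with the ear.

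\begin{definition}
For $\cA\subseteq\cX$, let $\overline{\cA}$ be the set consisting of all vertices of the parts in $\cA$ and the apexes of all ears in $\cA$. A non-empty set $\cA\subseteq\cX$ is \textit{reducible} if one can choose a maximum independent set $I_X$ of $G[X]$ for each $X\in\cA$ so that $I=\bigcup_{X\in\cA}I_X$ is independent and has no neighbor outside $\overline{\cA}$.
\end{definition}

\begin{lemma}\label{lem:nored}
No subset of $\cX$ is reducible.
\end{lemma}
\begin{proof}
Suppose $\cA$ is reducible, and let $I$ be as in the definition. Each vertex of $\overline{\cA}$ that lies in no part of $\cA$ is the apex of at least one ear in $\cA$; add it to one such ear. Let $X'$ be the set obtained from $X\in\cA$ in this way. Then $\{X':X\in\cA\}$ is a partition of $\overline{\cA}$. For each $X\in\cA$, either $X'=X$, or $X$ is an ear and $X'\in\cT$. In both cases $\alpha(X')=\alpha(X)$.

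The union of $I$ with a maximum independent set of $G-\overline{\cA}$ is independent. Hence
$$\alpha(G)\ \ge\ |I|+\alpha(G-\overline{\cA})\ =\ \sum_{X\in\cA}\alpha(X')+\alpha(G-\overline{\cA}).$$
So the sets $X'$, together with $V(G)-\overline{\cA}$ if it is non-empty, form an additive partition of $V(G)$. As $G$ is indecomposable, $\cA$ consists of a single part $X$, and $X'=V(G)$. Since $v\notin X$, we have $X'\ne X$. Thus $V(G)=X'\in\cT$, contrary to the hypothesis of Theorem \ref{th:edges}.
\end{proof}

\begin{lemma}\label{lem:red}
Some subset of $\cX$ is reducible.
\end{lemma}
\begin{proof}
For $K\in\cK$, let $N(K)$ be the set of parts that meet $K$, except that an ear contained in $K$ is left out. By Lemma \ref{lem:count}, we may apply Lemma \ref{lem:hall}. Let $\cA$ and $Y(K)$ be the sets it provides. For $X\in\cA$, let
$$Q_X=\bigcup\{K\cap X: K\in\cK,\ X\in Y(K)\}.$$

We claim that $Q_X$ is a clique and $Q_X\ne X$. Note that $X\in Y(K)$ implies $r(K)\ge1$ by (i), and hence $K\not\subseteq X$. We apply (ii) according to the capacity of $X$.
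\begin{itemize}
\item If $|X|=1$, then $Q_X=\emptyset$.
\item If $X\in\cT$, then every other member of $\cK$ meets $X$ in at most one vertex. So $Q_X$ consists of at most two vertices of the triangle $X$.
\item Otherwise, $Q_X$ is empty or equals $K\cap X$ for a single $K$ with $X\in Y(K)$, so it is a clique. If $K\cap X=X$, then $X$ is a proper subset of $K$ with $|X|\ge2$. Then $X$ is an ear contained in $K$, contrary to $X\in N(K)$.
\end{itemize}
This proves the claim. By Lemma \ref{lem:avoid}, $G[X]$ has a maximum independent set $I_X$ disjoint from $Q_X$. Let $I=\bigcup_{X\in\cA}I_X$.

To prove that $\cA$ is reducible, it suffices to show the following: if $uw$ is an edge with $u\in I_X$ and $w\notin X$ for some $X\in\cA$, then $w\in\overline{\cA}-I$. Let $K$ be the member of $\cK$ containing $u$ and $w$. Since $u\in K\cap X$ and $u\notin Q_X$, we have $X\notin Y(K)$.

\medskip\noindent
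{\bf Case 1} $X\in N(K)$.

In this case $|Y(K)|<|N(K)\cap\cA|$. By (i), $|Y(K)|=r(K)$. Exactly $r(K)+1$ members of $\cX\cup\{\{v\}\}$ meet $K$, so these members are $X$ and the parts in $Y(K)$. Hence $w$ lies in a part $W\in Y(K)\subseteq\cA$. Then $w\in Q_W$, and so $w\in\overline{\cA}-I$.

\medskip\noindent
{\bf Case 2} $X\notin N(K)$.

In this case $X$ is an ear contained in $K$, and $w$ is its apex. So $w\in\overline{\cA}$. If $w$ lies in no part of $\cA$, then $w\notin I$. Assume $w\in W$ for some $W\in\cA$. Then $N(K)=\{W\}$ and $r(K)=1$, so $Y(K)=\{W\}$ by (i). Thus $w\in Q_W$, and again $w\notin I$.
\end{proof}

Lemmas \ref{lem:nored} and \ref{lem:red} contradict each other. So no counterexample exists, and Theorem \ref{th:edges} is proved.

\section{Counting odd faces}\label{sec:odd}

In this section we prove Theorem \ref{th:oct}. A plane graph can be made bipartite by pairing up its odd faces, an idea that goes back to Hadlock \cite{Hadlock}. Its version for vertex deletion, which uses the vertex--face incidence graph, is due to Fiorini, Hardy, Reed and Vetta \cite{FHRV}. Faria, Klein and Stehl\'{\i}k \cite{FKS} used such pairings to find large independent sets in fullerene graphs.

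Let $B$ be a connected graph and let $T\subseteq V(B)$ have even size. A \textit{$T$-join} is a set $J\subseteq E(B)$ such that $T$ is exactly the set of vertices incident with an odd number of edges of $J$. For $X\subseteq V(B)$, let $q_T(X)$ be the number of components of $B-X$ that contain an odd number of vertices of $T$. We use the following min--max theorem (see also \cite[Chapter 29]{Schrijver}).

\begin{theorem}[Frank, Seb\H{o} and Tardos \cite{FST}]\label{th:fst}
Let $B$ be a connected bipartite graph, let $U$ be one of its two color classes, and let $T\subseteq V(B)$ have even size. Then the minimum size of a $T$-join of $B$ equals the maximum of $\sum_{j=1}^sq_T(U_j)$ over all partitions $\{U_1,\ldots,U_s\}$ of $U$.
\end{theorem}

\begin{lemma}\label{lem:join}
Assume $G$ is a connected plane graph. Then there are a set $R\subseteq V(G)$ and pairwise vertex-disjoint connected subgraphs $H_1,\ldots,H_p$ of $G$ such that $G-R$ is bipartite and
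$$2|R|\le\sum_{j=1}^p\odd(H_j).$$
\end{lemma}
\begin{proof}
Let $F$ be the set of faces of $G$. Let $B$ be the bipartite graph with color classes $V(G)$ and $F$, in which a vertex is joined to each face it is incident with. Then $B$ is connected. Let $T\subseteq F$ be the set of odd faces, and let $J$ be a minimum $T$-join of $B$. Let $R$ be the set of vertices of $G$ incident with an edge of $J$. Each vertex of $R$ is incident with an even number of edges of $J$, so $2|R|\le|J|$.

Let $C$ be an odd cycle of $G$, and let $S\subseteq V(B)$ consist of the faces inside $C$ and the vertices strictly inside $C$. The degrees of the faces inside $C$ sum to $|C|$ plus twice the number of edges drawn inside $C$. So $|S\cap T|$ is odd, and some edge of $J$ has exactly one end in $S$. Such an edge joins a face inside $C$ to a vertex of $C$. Thus $R$ meets $C$, and $G-R$ is bipartite.

Next we show that every non-empty set $X\subseteq V(G)$ satisfies
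\begin{equation}\label{eq:q}
q_T(X)\ \le\ \odd(G[X])\ \le\ \sum_H\odd(H),
\end{equation}
where $H$ ranges over the components of $G[X]$.

Let $\Phi$ be a face of the plane graph $G[X]$, and let $F_\Phi$ be the set of faces of $G$ contained in $\Phi$. One can pass between any two faces in $F_\Phi$ by crossing only edges of $G$ that are not in $G[X]$. Each such edge has an end outside $X$, and this end is incident with the faces on both sides of the edge. Hence $F_\Phi$ lies in a single component of $B-X$. Moreover, an edge of $G$ that is not in $G[X]$ has both or neither of its sides in $\Phi$. So
$$d(\Phi)\equiv\sum_{f\in F_\Phi}d(f)\equiv|F_\Phi\cap T|\pmod 2.$$
The sets $F_\Phi$ partition $F$. Therefore a component of $B-X$ with an odd number of members of $T$ contains $F_\Phi$ for some odd face $\Phi$. This gives the first inequality in \eqref{eq:q}.

The boundary walks of the faces of $G[X]$ are exactly the boundary walks of the faces of its components, and each such walk belongs to one face of $G[X]$. An odd face of $G[X]$ has a boundary walk of odd length. This gives the second inequality.

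By Theorem \ref{th:fst}, $V(G)$ has a partition $\{U_1,\ldots,U_s\}$ with $|J|=\sum_jq_T(U_j)$. Let $H_1,\ldots,H_p$ be all the components of the graphs $G[U_1],\ldots,G[U_s]$. The lemma now follows from \eqref{eq:q}.
\end{proof}

\begin{lemma}\label{lem:faces}
If $H$ is a connected plane graph without 5-cycles, then $5\odd(H)\le2|H|+4t(H)$.
\end{lemma}
\begin{proof}
We may assume that $\odd(H)>0$. The boundary walk of an odd face contains an odd cycle. So $H$ contains a triangle or a cycle of length at least 7, and hence $2|H|+4t(H)\ge10$. This proves the lemma when $H$ has at most two faces.

Assume $H$ has at least three faces. Every face has degree at least 3. Call a face \textit{short} if it has degree 3 or 5. Since $H$ has no 5-cycle, the boundary of a short face $f$ contains a triangle $\Delta_f$. Each edge of $\Delta_f$ has exactly one side on $f$, because it lies on a cycle. The edges with exactly one side on $f$ form a subgraph in which all degrees are even. So if $d(f)=5$, the two remaining sides on $f$ belong to the same edge.

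Suppose $\Delta_f=\Delta_g$ for two distinct short faces $f$ and $g$. Then every edge with a side on $f$ or $g$ has both of its sides on these two faces. As the dual graph is connected, $H$ has no other face, a contradiction. Therefore there are at most $t(H)$ short faces.

A short face contributes at least 1 to the left-hand side of \eqref{eq:euler}. Every other odd face contributes at least 5, and no face makes a negative contribution. Thus $2|H|-4\ge5\odd(H)-4t(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:oct}]
By treating the components separately, we may assume that $G$ is a connected plane graph. Let $R$ and $H_1,\ldots,H_p$ be given by Lemma \ref{lem:join}. The graphs $H_j$ are vertex-disjoint and have no 5-cycles. By Lemma \ref{lem:faces},
$$10|R|\ \le\ \sum_{j=1}^p5\odd(H_j)\ \le\ \sum_{j=1}^p\big(2|H_j|+4t(H_j)\big)\ \le\ 2|G|+4t(G).$$
This proves Theorem \ref{th:oct}, and with it Theorems \ref{th:erdos}, \ref{th:bordeaux} and \ref{th:steinberg}.
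\end{proof}

\end{document}
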